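\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAR}{\mathsf{CAR}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Irrational $\Theta$-deformed CAR $C^*$-algebras]{A short proof of the classification of irrational $\Theta$-deformed CAR $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta$ be a real skew-symmetric $n\times n$ matrix and let $\CAR_\Theta$ be the universal $C^*$-algebra on $n$ generators which satisfy $a_i^*a_i+a_ia_i^*=1$ and doubly commute up to phases prescribed by $\Theta$. A theorem of Kuzmin and Turowska states that, for irrational $\Theta$, this algebra determines the entries of $\Theta$ above the diagonal up to order, signs and integer shifts. We give a short proof which works directly with the relations. It also covers irrational matrices with degenerate principal submatrices, and it shows that the reordering of the entries comes from a permutation of the generators.
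\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real skew-symmetric $n\times n$ matrix $\Theta$ defines the noncommutative torus $C(\T^n_\Theta)$, which is universal for unitaries $u_1,\ldots,u_n$ with
\[ u_iu_j=e^{-2\pi\ii\Theta_{i,j}}u_ju_i. \]
For $n=2$ the algebra remembers $\pm\Theta_{1,2}$ modulo $\Z$, and $K$-theory detects this number; see \cite{rieffel} for the irrational case and \cite{yin} for the rational one.

Replacing unitarity by an anticommutation relation leads to $\CAR_\Theta$, the universal unital $C^*$-algebra with generators $a_1,\ldots,a_n$ and relations
\[ a_i^*a_i+a_ia_i^*=1, \]
\[ a_i^*a_j=e^{2\pi\ii\Theta_{i,j}}a_ja_i^*,\qquad a_ia_j=e^{-2\pi\ii\Theta_{i,j}}a_ja_i\qquad (i\ne j). \]
Proskurin, Savchuk and Turowska \cite{pst} described the algebra with one generator, and Proskurin and Sukretnyi \cite{ps} found the irreducible representations for all $n$. The isomorphism problem was taken up by Kuzmin and Turowska. Their main result \cite[Theorem 8.8]{kt} says that, for irrational $\Theta_1$ and $\Theta_2$, conjugacy by a signed permutation matrix is sufficient for $\CAR_{\Theta_1}\simeq\CAR_{\Theta_2}$, while agreement of the entries up to order, signs and integers is necessary. We reprove it as Theorem \ref{main}.

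We keep the outline of \cite{kt}: decompose $\CAR_\Theta$ over the cube $K_n=[0,\frac12]^n$, match the fibers by means of the center, and read off $\Theta_{i,j}$ at a vertex with two nonzero coordinates. The simplification lies in how these steps are carried out.

In \cite{kt} the fibers are reached through a Stone--Weierstrass--Glimm description of the algebra with one generator, Rieffel deformation of its tensor powers, and duality for crossed products. We need none of these. In a fiber, each $a_i^*a_i$ has at most two spectral values, and $a_i$ interchanges them. Cutting down by spectral projections therefore exhibits the fiber as an algebra $M_N(C(\T^d_\Sigma))$.

The fibers are then told apart in \cite{kt} by a case analysis involving simplicity and ranges of traces. We use one observation instead: the rank of $K_0\oplus K_1$ gives $d$, and the divisibility of the class of the unit gives $N$. This holds for non-simple fibers too, which matters because a principal submatrix of an irrational matrix need not be irrational (Remark \ref{degenerate}). Beyond elementary $C^*$-algebra theory, the proof uses only standard facts about noncommutative tori.

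Section 2 collects those facts. Section 3 computes the fibers for arbitrary $\Theta$, and Section 4 proves the classification.

\section{Matrix algebras over noncommutative tori}

Let $\Sigma$ be any real skew-symmetric $d\times d$ matrix; for $d=0$ we put $C(\T^0_\Sigma)=\mathbb C$. The monomials $u^k=u_1^{k_1}\cdots u_d^{k_d}$, $k\in\Z^d$, span a dense subalgebra of $C(\T^d_\Sigma)$. The canonical tracial state $\tau$, given by $\tau(u^k)=0$ for $k\ne0$, is faithful. An element $y\in M_N\otimes C(\T^d_\Sigma)$ is determined by its Fourier coefficients
\[ y_k=(\id\otimes\tau)\big(y(1\otimes u^k)^*\big)\in M_N. \]
We write $\tr$ for the normalized trace on a matrix algebra.

The next statement goes back to Pimsner and Voiculescu \cite{pv} and Rieffel \cite{rieffel}. It requires no irrationality assumption.

\begin{proposition}[{\cite[Sections 2 and 3]{elliott}}]\label{ktheory}
The group $K_0(C(\T^d_\Sigma))\oplus K_1(C(\T^d_\Sigma))$ is free abelian of rank $2^d$, and $K_0$ has a basis containing $[1]$. If $d=2$, then $K_0$ has a basis $[1],b$ such that every tracial state takes the value $\Sigma_{1,2}$ on $b$.
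\end{proposition}

\begin{lemma}\label{tori}
If $M_N(C(\T^d_\Sigma))\simeq M_{N'}(C(\T^{d'}_{\Sigma'}))$, then $d=d'$ and $N=N'$. If in addition $d=2$, then $\Sigma_{1,2}=\pm\Sigma'_{1,2}\bmod\Z$.
\end{lemma}

\begin{proof}
Identify the $K$-groups of the two algebras with those of the tori, and let $\psi$ be the induced isomorphism. Comparing ranks gives $d=d'$. The classes of the units correspond, so $\psi(N[1])=N'[1]$. Since $[1]$ belongs to a basis, the largest integer dividing $N[1]$ is $N$. Hence $N=N'$ and $\psi[1]=[1]$.

For $d=2$ it follows that $\psi(b)=\pm b'+m[1]$ with $m\in\Z$. Apply the tracial state $\tr\otimes\tau$ of the second algebra. Its pullback to the first algebra has the form $\tr\otimes\tau_1$ for a tracial state $\tau_1$, so $\Sigma_{1,2}/N=(\pm\Sigma'_{1,2}+m)/N$.
\end{proof}

The second paragraph is the familiar way to recover the angle of a rotation algebra, cf.\ \cite{rieffel,yin}.

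\section{Fibers of $\CAR_\Theta$}

In this section $\Theta$ is arbitrary. With the notation $a_i^+=a_i$, $a_i^-=a_i^*$, the relations between different generators and the adjoints of these relations read
\begin{equation}\label{signs}
a_i^{\epsilon}a_j^{\eta}=e^{-2\pi\ii\epsilon\eta\Theta_{i,j}}a_j^{\eta}a_i^{\epsilon}\qquad(i\ne j,\ \ \epsilon,\eta=\pm).
\end{equation}
Put $h_i=a_i^*a_i$ and $z_i=h_i(1-h_i)$. From \eqref{signs} and $a_ia_i^*=1-h_i$ we get
\begin{equation}\label{flip}
a_jh_i=h_ia_j\quad(j\ne i),\qquad a_ih_i=(1-h_i)a_i,\qquad h_ia_i=a_i(1-h_i).
\end{equation}
Consequently $z_i$ is central, $0\le z_i\le\frac14$, and
\begin{equation}\label{square}
(a_i^2)^*a_i^2=a_i^2(a_i^2)^*=z_i.
\end{equation}

For $x\in K_n=[0,\frac12]^n$ let $I_x$ be the closed ideal generated by the elements $z_i-x_i(1-x_i)$, $i=1,\ldots,n$. The \emph{fiber} over $x$ is $\CAR_\Theta(x)=\CAR_\Theta/I_x$. The map $t\mapsto t(1-t)$ is a homeomorphism of $[0,\frac12]$ onto $[0,\frac14]$, so a proper ideal contains $I_x$ for at most one $x$.

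To represent the fibers we use the matrices
\[ c(t)=\begin{pmatrix}0&\sqrt t\\ \sqrt{1-t}&0\end{pmatrix},\qquad 0\le t\le\tfrac12, \]
as in \cite[Section 6]{kt}. They satisfy
\[ c(t)^*c(t)=\operatorname{diag}(1-t,t)=1-c(t)c(t)^*,\qquad c(t)^2=\sqrt{t(1-t)}\cdot 1. \]
Let $c_i(x)\in M_2^{\otimes n}$ be $c(x_i)$ placed in the $i$th factor. The elements $c_i(x)\otimes u_i$ obey the defining relations, which gives a unital $*$-homomorphism
\[ \pi_x:\CAR_\Theta\to M_2^{\otimes n}\otimes C(\T^n_\Theta),\qquad \pi_x(a_i)=c_i(x)\otimes u_i. \]
It vanishes on $I_x$, so $I_x$ is proper. The map $x\mapsto\pi_x(a)$ is norm continuous when $a$ is a generator, and hence for every $a\in\CAR_\Theta$.

Set
\[ S_x=\{i:x_i<\tfrac12\},\qquad T_x=\{i:x_i>0\}, \]
and let $d_i=2$ for $i\in S_x$ and $d_i=1$ otherwise. The isomorphism below is the one obtained in \cite[Proposition 7.2 and Lemma 8.4]{kt} by deformation, and the same tori govern the representation theory in \cite{ps}.

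\begin{proposition}\label{fiber}
For every $x\in K_n$ we have $\ker\pi_x=I_x$ and
\[ \CAR_\Theta(x)\simeq M_{2^{|S_x|}}\big(C(\T^{|T_x|}_\Sigma)\big),\qquad \Sigma=(d_id_j\Theta_{i,j})_{i,j\in T_x}. \]
\end{proposition}

\begin{proof}
We work in $B=\CAR_\Theta(x)$, where $(h_i-x_i)(h_i-1+x_i)=0$. If $i\notin S_x$, then $h_i=\frac12$ and $\sqrt2a_i$ is unitary. If $i\in S_x$, then
\[ h_i=(1-x_i)p_i+x_i(1-p_i) \]
for the projection $p_i=(h_i-x_i)/(1-2x_i)$. By \eqref{flip}, $p_i$ commutes with $a_j$ for $j\ne i$, and $a_ip_i=(1-p_i)a_i$. In particular the $p_i$ commute with each other.

The $2^{|S_x|}$ products $q=\prod_{i\in S_x}q_i$, with $q_i\in\{p_i,1-p_i\}$, are orthogonal projections with sum $1$. If $q_i=p_i$, then $a_iq/\sqrt{1-x_i}$ is a partial isometry from $q$ to the product in which $p_i$ is replaced by $1-p_i$. So all these projections are equivalent to $p=\prod_{i\in S_x}p_i$, and
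\begin{equation}\label{corner}
B\simeq M_{2^{|S_x|}}(pBp).
\end{equation}

For $i\in T_x$ the element $a_i^{d_i}$ commutes with $p$ and is a positive multiple of a unitary; for $d_i=2$ this is \eqref{square}. Rescaling $a_i^{d_i}p$ thus gives a unitary $v_i\in pBp$. By \eqref{signs} these unitaries define a unital $*$-homomorphism
\[ \gamma:C(\T^{|T_x|}_\Sigma)\to pBp,\qquad u_i\mapsto v_i\quad(i\in T_x). \]
For $i\notin T_x$ we have $a_i^2=0$, again by \eqref{square}.

We check that $\gamma$ is onto. By \eqref{signs}, $B$ is the closed span of the products $w=w_1\cdots w_n$, where $w_i$ is a word in $a_i$ and $a_i^*$. If $w_i$ has odd length for some $i\in S_x$, then $wp_i=(1-p_i)w$ and $pwp=0$. Otherwise $w$ is a product of elements of the form
\[ a_i^2,\ (a_i^2)^*,\ h_i,\ 1-h_i\quad(i\in S_x),\qquad a_i,\ a_i^*\quad(i\notin S_x). \]
Each of them commutes with $p$, and its product with $p$ is a scalar multiple of $p$, $v_i$ or $v_i^*$. So $pwp$ lies in the range of $\gamma$.

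Finally, regard $\pi_x$ as a map on $B$. We have $\pi_x(p)=e\otimes1$, where $e$ is the tensor product of $\operatorname{diag}(1,0)$ in the positions $S_x$ and $1$ elsewhere. Also $\pi_x(v_i)\in M_2^{\otimes n}\otimes u_i^{d_i}$. Evaluating on monomials, we find
\[ (\tr\otimes\tau)\circ\pi_x\circ\gamma=\tr(e)\,\tau. \]
The right-hand side is faithful, so $\pi_x\circ\gamma$ is injective. Therefore $\gamma$ is an isomorphism and $\pi_x$ is injective on $pBp$. By \eqref{corner} it is injective on $B$.
\end{proof}

\section{Classification of $\CAR_\Theta$}

\begin{definition}
A real skew-symmetric $n\times n$ matrix $\Theta$ is \emph{irrational} if $k=0$ is the only vector $k\in\Z^n$ with $\Theta k\in\Z^n$.
\end{definition}

This restates the definition in \cite{kt}, since $\Theta k\in\Z^n$ exactly when $e^{2\pi\ii\langle k,\Theta l\rangle}=1$ for all $l\in\Z^n$. Irrationality enters only through the next lemma, which adapts the usual computation of the center of a noncommutative torus.

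\begin{lemma}\label{center}
If $\Theta$ is irrational and $z\in\CAR_\Theta$ is central, then $\pi_x(z)$ is a scalar for every $x\in K_n$.
\end{lemma}

\begin{proof}
By continuity we may assume that $0<x_i<\frac12$ for all $i$. Then $\pi_x(a_i^2)$ is a nonzero multiple of $1\otimes u_i^2$, so $y=\pi_x(z)$ commutes with $1\otimes u_i^2$. Since
\[ u_i^2u^ku_i^{-2}=e^{-4\pi\ii(\Theta k)_i}u^k, \]
the coefficient $y_k$ vanishes unless $\Theta(2k)\in\Z^n$, that is, unless $k=0$. Thus $y=y_0\otimes1$, and $y_0$ commutes with all $c_i(x)$ and $c_i(x)^*$. For $t<\frac12$ the matrix $c(t)$ generates $M_2$ as a $*$-algebra, so $y_0$ is a scalar.
\end{proof}

\begin{lemma}\label{cube}
Let $\Theta_1,\Theta_2$ be irrational $n\times n$ matrices with $\CAR_{\Theta_1}\simeq\CAR_{\Theta_2}$. Then there is a homeomorphism $f$ of $K_n$ such that, for all $x\in K_n$,
\[ \CAR_{\Theta_1}(f(x))\simeq\CAR_{\Theta_2}(x),\qquad |S_{f(x)}|=|S_x|,\qquad |T_{f(x)}|=|T_x|. \]
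\end{lemma}

\begin{proof}
Let $\varphi:\CAR_{\Theta_1}\to\CAR_{\Theta_2}$ be an isomorphism, and mark with a prime the objects attached to $\Theta_2$. By Lemma \ref{center}, $\pi'_x(\varphi(z_i))$ is a number in $[0,\frac14]$. Hence
\[ f(x)_i\,(1-f(x)_i)=\pi'_x(\varphi(z_i)) \]
defines a continuous map $f:K_n\to K_n$, and $\varphi(I_{f(x)})\subseteq\ker\pi'_x=I'_x$. In the same way $\varphi^{-1}$ gives a continuous map $g$ with $I'_{g(x)}\subseteq\varphi(I_x)$. Thus
\[ I'_{g(f(x))}\subseteq\varphi(I_{f(x)})\subseteq I'_x. \]
As $I'_x$ is proper, $g(f(x))=x$ and both inclusions are equalities. By symmetry $f\circ g=\id$. So $f$ is a homeomorphism and $\varphi$ induces the required isomorphisms of fibers. The two equalities follow from Proposition \ref{fiber} and Lemma \ref{tori}.
\end{proof}

By a signed permutation matrix we mean a matrix with entries $P_{i,j}=\epsilon_i\delta_{\rho(i),j}$, where $\rho$ is a permutation of $\{1,\ldots,n\}$ and $\epsilon_i=\pm1$. We write $\delta_1,\ldots,\delta_n$ for the standard basis of $\mathbb R^n$.

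\begin{theorem}[{\cite[Theorem 8.8]{kt}}]\label{main}
The following holds for any irrational $n\times n$ matrices $\Theta_1$ and $\Theta_2$.
\begin{enumerate}
\item If $\Theta_1=P\Theta_2P^t$ for a signed permutation matrix $P$, then $\CAR_{\Theta_1}\simeq\CAR_{\Theta_2}$.
\item If $\CAR_{\Theta_1}\simeq\CAR_{\Theta_2}$, then there is a bijection $\sigma$ of $\{(i,j):1\le i<j\le n\}$ such that $(\Theta_2)_{i,j}=\pm(\Theta_1)_{\sigma(i,j)}\bmod\Z$ for all $i<j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $(\Theta_1)_{i,j}=\epsilon_i\epsilon_j(\Theta_2)_{\rho(i),\rho(j)}$. The relation $a_i^*a_i+a_ia_i^*=1$ is symmetric in $a_i$ and $a_i^*$. Together with \eqref{signs} this shows that sending $a_i$ to $a_{\rho(i)}$ if $\epsilon_i=1$, and to $a_{\rho(i)}^*$ if $\epsilon_i=-1$, defines a $*$-homomorphism $\CAR_{\Theta_1}\to\CAR_{\Theta_2}$. The matrix $P^{-1}$ gives its inverse.

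(2) The points $x\in K_n$ with $|S_x|=n-2$ and $|T_x|=2$ are exactly the vertices $x^{(i,j)}=\frac12(\delta_i+\delta_j)$, $i<j$. The map $f$ of Lemma \ref{cube} therefore permutes these vertices, say $f(x^{(i,j)})=x^{\sigma(i,j)}$. At $x^{(i,j)}$ we have $d_i=d_j=1$, so by Proposition \ref{fiber} the fiber of $\CAR_\Theta$ there is $M_{2^{n-2}}(C(\T^2_\Sigma))$ with $\Sigma_{1,2}=\Theta_{i,j}$. Now apply Lemma \ref{tori} to the isomorphism $\CAR_{\Theta_2}(x^{(i,j)})\simeq\CAR_{\Theta_1}(x^{\sigma(i,j)})$.
\end{proof}

When $n=2$ we write $\CAR_\theta$ for $\CAR_\Theta$, where $\theta=\Theta_{1,2}$. The relations depend only on $\theta$ modulo $\Z$, and $P=\operatorname{diag}(1,-1)$ changes the sign of $\theta$. This gives the following.

\begin{corollary}[{\cite[Corollary 8.9]{kt}}]
For $\theta_1,\theta_2\in\mathbb R\setminus\mathbb Q$, the algebras $\CAR_{\theta_1}$ and $\CAR_{\theta_2}$ are isomorphic exactly when $\theta_1=\pm\theta_2\bmod\Z$.
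\end{corollary}

\begin{remark}\rm
Continuity of $f$ gives more: there is a permutation $\rho$ of $\{1,\ldots,n\}$ with
\[ (\Theta_2)_{i,j}=\pm(\Theta_1)_{\rho(i),\rho(j)}\bmod\Z\qquad\text{for all } i\ne j. \]
Indeed, $f$ permutes the points with $|S_x|=n-1$ and $|T_x|=1$, so $f(\frac12\delta_i)=\frac12\delta_{\rho(i)}$ for a permutation $\rho$. Fix $i\ne j$. For $0<t\le\frac12$ the point $f(\frac12\delta_i+t\delta_j)$ has exactly two nonzero coordinates. By continuity their positions are locally constant in $t$, hence constant, and letting $t\to0$ shows that one of them is $\rho(i)$. Exchanging $i$ and $j$, we conclude that $f(\frac12(\delta_i+\delta_j))=\frac12(\delta_{\rho(i)}+\delta_{\rho(j)})$. We do not claim that the signs can be chosen of the form $\epsilon_i\epsilon_j$.
\end{remark}

\begin{remark}\label{degenerate}\rm
The case analysis in \cite[Section 8]{kt} treats the principal submatrices of size at least two of an irrational matrix as irrational, and hence the corresponding fibers as simple. For $n\ge3$ this is an additional assumption. For instance, the skew-symmetric $3\times3$ matrix with $\Theta_{1,2}=\frac15$, $\Theta_{1,3}=\sqrt2$, $\Theta_{2,3}=\sqrt3$ is irrational, but its fiber over $(\frac12,\frac12,0)$ is a matrix algebra over a rational rotation algebra. Such matrices are covered above, since Lemma \ref{tori} and Proposition \ref{fiber} hold for all values of the parameters.
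\end{remark}

\end{document}
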